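\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\ti}{\tilde}
\newcommand{\tr}{\operatorname{tr}}

\title{On the monotonicity theorem for cyclic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Dai and Li that the pullback metric of a cyclic Higgs bundle strictly increases along its $\mathbb{C}^*$-orbit. A summation by parts replaces their maximum principle for elliptic systems. We also give short proofs of that maximum principle, and of their lower and upper bounds for the extrinsic curvature in the Hitchin component.
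\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be a closed connected Riemann surface of genus at least $2$, with canonical bundle $K_\Sigma$. A harmonic metric on an $SL(n,\mathbb{C})$-Higgs bundle $(E,\phi)$ over $\Sigma$ is a solution $h$ of the Hitchin equation
\[
F^{\nabla^h}+[\phi,\phi^{*_h}]=0.
\]
It exists when $(E,\phi)$ is polystable, by Hitchin \cite{Hitchin87} and Simpson \cite{Simpson}, and it determines an equivariant harmonic map $f:\widetilde{\Sigma}\to SL(n,\mathbb{C})/SU(n)$. We give the target the metric defined by $B(X,Y)=2n\tr(XY)$.

We consider Higgs bundles of the form
\[
E=L_1\oplus\cdots\oplus L_n,\qquad
\phi=\begin{pmatrix}
0&&&\ga_n\\
\ga_1&0&&\\
&\ddots&\ddots&\\
&&\ga_{n-1}&0
\end{pmatrix},\qquad \ga_k\in H^0(L_k^{-1}L_{k+1}K_\Sigma).
\]
Here the $L_k$ are holomorphic line bundles with trivial product, indices are taken modulo $n$, and none of $\ga_1,\dots,\ga_{n-1}$ is the zero section. Following Dai and Li \cite{DL}, we say that $(E,\phi)$ is cyclic, parameterized by $(\ga_1,\dots,\ga_n)$. For $n\geq3$ the map $f$ is a minimal immersion, branched at the zeros of $\phi$, and we write $g$ for its pullback metric. For $n=2$, as in \cite{DL}, $g$ denotes the $(1,1)$-part of the pullback metric.

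The theorems below are due to Dai and Li, and our contribution is their proofs. References to statements in \cite{DL} use the numbering of the arXiv version of October 2017.

\subsection{Monotonicity of pullback metrics}
The main theorem combines Theorems 1.1 and 1.4 of \cite{DL}.

\begin{thm}\label{main}
Let $(E,\phi)$ be a cyclic Higgs bundle parameterized by $(\ga_1,\dots,\ga_n)$, with $\ga_n\neq0$. Let $g^t$, $t\in\mathbb{C}^*$, be the pullback metrics of either of the following families:
\begin{enumerate}
\item the $\mathbb{C}^*$-orbit $(E,t\phi)$;
\item the cyclic Higgs bundles parameterized by $(\ga_1,\dots,\ga_{n-1},t\ga_n)$.
\end{enumerate}
Then $g^t$ is a strictly increasing function of $|t|$ at every point where $\phi\neq0$. In (2), the value $t=0$ may be included if the corresponding Higgs bundle is stable.
\end{thm}

By integration, the $L^2$-norm of the Higgs field strictly increases as well. The assumption $\ga_n\neq0$ only excludes the orbits that are single points of the moduli space.

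Dai and Li linearize the difference of two Hitchin equations and apply a maximum principle for systems, which they develop for this purpose. Sagman and To\v{s}i\'c \cite{ST} use the same principle to extend the theorem to Coxeter cyclic $G$-Higgs bundles. Without the cyclic assumption, Hu \cite{Hu} shows that monotonicity holds for stable Higgs bundles of rank $2$ and can fail in every higher rank.

Our proof needs no maximum principle for systems. The logarithmic ratios $v_k$ of two solutions satisfy
\[
\triangle v_k=2w_k-w_{k-1}-w_{k+1},\qquad \sum_k v_k>0,
\]
where $w_k$ has the sign of $v_k$ almost everywhere. We integrate the $k$-th equation over $\{v_k<0\}$ and sum by parts in $k$. This shows that the $n$ sets $\{v_k<0\}$ agree up to measure zero. Since they have no common point, they are empty. Testing an equation against such a set is the classical idea behind Kato's inequality \cite{Kato} and the $L^1$ theory of Brezis and Strauss \cite{BS}.

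\subsection{Curvature in the Hitchin component}
The cyclic Higgs bundles in the Hitchin component \cite{Hitchin92} have $L_k=K_\Sigma^{(n+1-2k)/2}$ and are parameterized by $(1,\dots,1,q_n)$, where $q_n\in H^0(K_\Sigma^n)$. Their harmonic maps take values in the totally geodesic subspace $SL(n,\mathbb{R})/SO(n)$. The following is \cite[Theorems 1.6 and 5.6]{DL}; the upper bound first appeared in \cite{DL0}.

\begin{thm}\label{curv}
For a cyclic Higgs bundle in the Hitchin component, the sectional curvature of the symmetric space along any tangent plane $\sigma$ of $f$ satisfies
\[
-\frac{1}{n(n-1)^2}\leq K_\sigma<0.
\]
The first inequality is strict for $n\geq4$.
\end{thm}

In \cite{DL}, the lower bound comes from optimizing a rational function one variable at a time. We start from the same a priori estimates and obtain the bound by another summation by parts.

\subsection{Maximum principle}
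The maximum principle \cite[Lemma 3.1]{DL} is useful beyond Theorem \ref{main}, and we apply it once in the proof of Theorem \ref{curv}. We therefore prove it too, with poles and a first order term, as Lemma \ref{mp}. A generalization is given in \cite[Appendix A]{ST}.

Here we keep Dai and Li's idea of summing the unknowns over subsets of the indices. Their proof has three stages: an estimate for every subset, nonnegativity by means of a smallest minimizing subset, and then strict positivity. We look only at a largest minimizing subset, which gives the whole statement in one step.

\subsection*{Structure of the article}
Section \ref{pre} collects standard facts, and Section \ref{MaxP} proves the maximum principle. Section \ref{mono} proves Theorem \ref{main} and is independent of Section \ref{MaxP}. Section \ref{curvature} proves Theorem \ref{curv}. We do not revisit the comparison within Hitchin fibers or the applications to $Sp(4,\mathbb{R})$ in \cite[Sections 6 and 7]{DL}.

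\section{Preliminaries}\label{pre}
The survey \cite{Li} is a general reference for the facts on Higgs bundles recalled here. Let $g_0\,dz\otimes d\bar z$ be the hyperbolic metric, normalized by $\partial_z\partial_{\bar z}\log g_0=g_0$. Put $\triangle=g_0^{-1}\partial_z\partial_{\bar z}$. This is the Laplacian of $4g_0(dx^2+dy^2)$, and we use that metric for gradients and integrals on $\Sigma$.

\subsection{Cyclic Higgs bundles}
A cyclic Higgs bundle which has $\ga_n\neq0$, or which is stable, admits a diagonal harmonic metric $h=\mathrm{diag}(h_1,\dots,h_n)$; see \cite{Simpson,AG,Bar}. In local holomorphic frames, set
\[
a_k=g_0^{-1}|\ga_k|^2h_k^{-1}h_{k+1},\qquad A=a_1+\cdots+a_n.
\]
Each $a_k$ is a smooth nonnegative function on $\Sigma$ with the same zeros as $\ga_k$. The Hitchin equation and the pullback metric are
\begin{gather}
\triangle\log h_k=a_{k-1}-a_k,\label{hit}\\
g=2nA\,g_0\,dz\otimes d\bar z.\label{metric}
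\end{gather}

\subsection{Cyclic Higgs bundles in the Hitchin component}
These Higgs bundles are stable \cite{Hitchin92}, so the harmonic metric of determinant one is unique. Since $\mathrm{diag}(h_n^{-1},\dots,h_1^{-1})$ also solves \eqref{hit}, it equals $h$. Hence
\begin{equation}\label{sym}
a_k=a_{n-k}.
\end{equation}
The functions $a_1,\dots,a_{n-1}$ are positive, and $a_0=a_n$ vanishes exactly where $q_n$ does. Wherever $a_k>0$, equation \eqref{hit} gives
\begin{equation}\label{toda}
\triangle\log a_k=2a_k-a_{k-1}-a_{k+1}-1.
\end{equation}
In the Fuchsian case $q_n=0$, the solution is $a_k=\frac12k(n-k)$ for $0\leq k\leq n$.

\subsection{Two facts about a single function}
First, every smooth real function $v$ on $\Sigma$ satisfies
\begin{equation}\label{green}
\int_{\{v<0\}}\triangle v\geq0.
\end{equation}
Indeed, choose a smooth nonincreasing function $\beta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $N>0$,
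\[
\int_\Sigma\beta(Nv)\triangle v=-N\int_\Sigma\beta'(Nv)|\nabla v|^2\geq0,
\]
and \eqref{green} follows by dominated convergence as $N\to\infty$.

Second, we use Hopf's strong maximum principle \cite[Theorem 3.5]{GT} in the following form. On a connected Riemannian manifold, let $u\geq0$ be a $C^2$ function with $\triangle u+\langle X,\nabla u\rangle\leq Cu$, where $X$ is a continuous vector field and $C\geq 0$ is a constant. If $u$ vanishes at one point, then $u\equiv0$.

\section{Maximum principle for systems}\label{MaxP}
In this section, $M$ is a closed connected Riemannian manifold, $X$ is a continuous vector field on $M$, and $\mathcal{L}=\triangle+\langle X,\nabla\,\cdot\,\rangle$.

\begin{lem}\label{mp}
For $1\leq i\leq n$, let $P_i\subset M$ be finite, and let $u_i\in C^2(M\setminus P_i)$ tend to $+\infty$ at each point of $P_i$. Put $P=\bigcup_iP_i$. Suppose that on $M\setminus P$,
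\[
\mathcal{L}u_i+\sum_{j=1}^nc_{ij}u_j=f_i\leq0,\qquad 1\leq i\leq n,
\]
where the $c_{ij}$ are bounded functions such that
\begin{itemize}
\item[(a)] $c_{ij}\geq0$ whenever $i\neq j$;
\item[(b)] $\sum_ic_{ij}\leq0$ for every $j$;
\item[(c)] for each nonempty $S\subsetneq\{1,\dots,n\}$, there are $i\in S$ and $j\notin S$ with $c_{ij}\not\equiv0$.
\end{itemize}
Then either $u_i>0$ for all $i$, or else $P=\emptyset$ and $f_i\equiv0$, $u_i\leq0$ for all $i$.

In particular, all $u_i$ are positive if $P\neq\emptyset$ or if some $f_i\not\equiv0$. If $\sum_iu_i\geq0$, they are all positive or all identically zero.
\end{lem}

\begin{proof}
For $S\subseteq\{1,\dots,n\}$, regard $u_S=\sum_{i\in S}u_i$ as a continuous map $M\to(-\infty,+\infty]$, with $u_\emptyset=0$. Let $b=\min_S\min_Mu_S$, and fix a set $S$ of largest cardinality with $\min_Mu_S=b$.

Put $\epsilon_j=1$ for $j\in S$ and $\epsilon_j=-1$ for $j\notin S$. On $M\setminus P$ we have
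\begin{equation}\label{signs}
\epsilon_ju_j\leq u_S-b,\qquad \lambda_j:=-\epsilon_j\sum_{i\in S}c_{ij}\geq0.
\end{equation}
The first inequality holds because $u_S-\epsilon_ju_j$ is $u_{S\setminus\{j\}}$ or $u_{S\cup\{j\}}$. The second follows from (a) and (b). Adding the equations with $i\in S$, we get, for some constant $C$,
\begin{equation}\label{sum}
\mathcal{L}u_S=\sum_{i\in S}f_i+\sum_{j=1}^n\lambda_j\epsilon_ju_j\leq C(u_S-b).
\end{equation}
By continuity, $\mathcal{L}u_S\leq C(u_S-b)$ wherever $u_S$ is finite. Hopf's principle shows that the nonempty closed set $\{u_S=b\}$ is open, so $u_S\equiv b$.

Now \eqref{signs} gives $\epsilon_ju_j\leq0$ for every $j$. The terms in the middle of \eqref{sum} are thus nonpositive with sum zero, and each of them vanishes. For $j\notin S$, the maximality of $S$ gives $u_j=u_{S\cup\{j\}}-b>0$ everywhere. Hence $\lambda_j\equiv0$, and by (a), $c_{ij}\equiv0$ for all $i\in S$ and $j\notin S$.

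By (c), $S$ is empty or contains every index. In the first case all $u_j$ are positive. In the second case $u_j\leq0$ and $f_j\equiv0$ for all $j$, and so $P=\emptyset$.
\end{proof}

\section{Monotonicity of pullback metrics}\label{mono}
All cases of Theorem \ref{main} follow from one comparison, in which $s_n=0$ is allowed.

\begin{prop}\label{compare}
Let $h$ and $\ti h$ be diagonal harmonic metrics for the cyclic Higgs bundles parameterized by $(\ga_1,\dots,\ga_n)$ and $(s_1\ga_1,\dots,s_n\ga_n)$. Suppose that $\ga_n\neq0$ and that the constants $s_k$ satisfy $|s_1\cdots s_n|<1$. Then, everywhere on $\Sigma$,
\[
h_k^{-1}h_{k+1}>|s_k|^2\,\ti h_k^{-1}\ti h_{k+1},\qquad 1\leq k\leq n.
\]
\end{prop}

\begin{proof}
Define
\[
v_k=\log\frac{h_k^{-1}h_{k+1}}{|s_k|^2\,\ti h_k^{-1}\ti h_{k+1}},\qquad
w_k=a_k-\ti a_k=a_k(1-e^{-v_k}),
\]
with $v_k\equiv+\infty$ if $s_k=0$. Outside the finitely many zeros of $\ga_k$, the functions $v_k$ and $w_k$ have the same sign. Moreover,
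\begin{equation}\label{positive}
v_1+\cdots+v_n=-2\log|s_1\cdots s_n|>0.
\end{equation}
If $s_k\neq0$, then $v_k$ is smooth on $\Sigma$, and \eqref{hit} gives
\begin{equation}\label{difference}
\triangle v_k=2w_k-w_{k-1}-w_{k+1}.
\end{equation}

Let $\chi_k$ be the indicator function of $\{v_k<0\}$; it is zero if $s_k=0$. By \eqref{green} and \eqref{difference},
\[
0\leq\sum_{k=1}^n\int_\Sigma\chi_k\,(2w_k-w_{k-1}-w_{k+1})
=\sum_{k=1}^n\int_\Sigma(\chi_k-\chi_{k+1})(w_k-w_{k+1}).
\]
Almost everywhere, $\chi_k=1$ exactly when $w_k<0$. So, almost everywhere, each integrand on the right is negative if $\chi_k\neq\chi_{k+1}$ and zero otherwise. Hence $\chi_1=\cdots=\chi_n$ almost everywhere, and by \eqref{positive} the common value is $0$. By continuity, $v_k\geq0$ and $w_k\geq0$ on $\Sigma$ for all $k$.

Suppose that some $v_k$ has a zero. Since $\triangle v_k\leq2w_k\leq2a_kv_k$, Hopf's principle gives $v_k\equiv0$. Then \eqref{difference} forces $w_{k+1}\equiv0$, so $v_{k+1}$ has a zero as well. Going around the cycle, we find that all the $v_k$ vanish, which contradicts \eqref{positive}.
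\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $|t'|<|t|$, and apply Proposition \ref{compare} to the members of the family at $t$ and $t'$. In case (1), every $s_k$ equals $t'/t$. In case (2), $s_1=\cdots=s_{n-1}=1$ and $s_n=t'/t$. We obtain $a_k\geq\ti a_k$, with strict inequality wherever $\ga_k\neq0$. By \eqref{metric}, $g^t>g^{t'}$ wherever $\phi\neq0$.
\end{proof}

\section{Curvature in the Hitchin component}\label{curvature}
Let $(E,\phi)$ be a cyclic Higgs bundle in the Hitchin component. Put
\[
m=\lfloor n/2\rfloor,\qquad d_k=a_k-a_{k-1}.
\]
By \eqref{sym}, $d_{n+1-k}=-d_k$.

We first recall the formula for $K_\sigma$. Write $\phi=\varphi\,dz$. The image of $df$ is identified with the span of $Y_1=\varphi+\varphi^*$ and $Y_2=\sqrt{-1}(\varphi-\varphi^*)$. Where these are independent, the curvature of their span is $B([Y_1,Y_2],[Y_1,Y_2])$ divided by their Gram determinant \cite{Jost}. The Gram determinant equals $16n^2g_0^2(A^2-\tau^2)$, where $\tau=g_0^{-1}|\tr\varphi^2|$. Also,
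\[
[Y_1,Y_2]=-2\sqrt{-1}\,[\varphi,\varphi^*]=2\sqrt{-1}\,g_0\,\mathrm{diag}(d_1,\dots,d_n).
\]
Therefore
\begin{equation}\label{K}
K_\sigma=-\frac{d_1^2+\cdots+d_m^2}{n(A^2-\tau^2)}.
\end{equation}
Here $\tau=0$ for $n\geq3$, while $A^2-\tau^2=d_1^2$ for $n=2$.

The next proposition is the part of \cite[Proposition 5.4]{DL} that we need, expressed in terms of differences. Its upper bound requires only the second derivative test.

\begin{prop}\label{steps}
For $1\leq k\leq m$,
\[
0<d_k\leq\frac{n+1-2k}{n-1}\,a_1.
\]
\end{prop}

\begin{proof}
We begin with the lower bound. It is clear in the Fuchsian case, so let $q_n\neq0$. The zero set $P$ of $q_n$ is then finite and nonempty. Outside $P$, put
\[
u_k=\log\frac{a_k}{a_{k-1}},\qquad c_k=\int_0^1a_k^{s}a_{k-1}^{1-s}\,ds,\qquad 1\leq k\leq m.
\]
The $c_k$ are positive and bounded, and $d_k=c_ku_k$. The function $u_1$ tends to $+\infty$ at $P$, and the other $u_k$ are smooth on $\Sigma$. By \eqref{toda},
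\[
\triangle u_k+d_{k-1}-2d_k+d_{k+1}=0,\qquad 1\leq k\leq m,
\]
where $d_0=-d_1$, and $d_{m+1}$ is $-d_m$ for even $n$ and $0$ for odd $n$. This is a tridiagonal system for $u_1,\dots,u_m$. In its $j$-th column, the diagonal entry is at most $-2c_j$ and the adjacent entries equal $c_j>0$. So Lemma \ref{mp} applies, and $P\neq\emptyset$ gives $u_k>0$ for all $k$. Thus $d_k>0$ on $\Sigma$.

For the upper bound, let $b_k=k(n-k)$, so that $2b_k-b_{k-1}-b_{k+1}=2$. Let $y_k=a_k/b_k$ for $1\leq k\leq n-1$. We claim that
\begin{equation}\label{y}
y_1\geq y_2\geq\cdots\geq y_m.
\end{equation}
Maximize $y_j/y_i$ over all points of $\Sigma$ and all $1\leq i\leq j\leq m$, and suppose that the maximum exceeds $1$. Then $i<j$. At the maximum point, comparison with the neighboring pairs of indices gives
\[
a_{j\pm1}\leq b_{j\pm1}\,y_j,\qquad a_{i\pm1}\geq b_{i\pm1}\,y_i.
\]
For $j=m$ we use here that $y_{m+1}$ equals $y_m$ or $y_{m-1}$, and for $i=1$ that $a_0\geq0=b_0$. At this point \eqref{toda} yields
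\[
\triangle\log\frac{y_j}{y_i}\geq2y_j-2y_i>0,
\]
which is impossible at a maximum. This proves \eqref{y}. For $2\leq k\leq m$, it follows that
\[
d_k=b_ky_k-b_{k-1}y_{k-1}\leq(b_k-b_{k-1})\,y_k\leq(n+1-2k)\,y_1=\frac{n+1-2k}{n-1}\,a_1.
\]
For $k=1$, the bound says only that $a_0\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
Since $d_1>0$, the Gram determinant is positive, so $f$ is an immersion. Formula \eqref{K} gives $K_\sigma<0$, and for $n=2$ it gives $K_\sigma=-\frac12$, as required.

Let $n\geq3$. By \eqref{sym}, $a_l=a_0+d_1+\cdots+d_{\min(l,n-l)}$ for $1\leq l\leq n-1$. The term $d_k$ occurs for $n+1-2k$ values of $l$, so
\[
A=na_0+\sum_{k=1}^m(n+1-2k)\,d_k.
\]
Also $A\geq(n-1)a_1$, because the $d_k$ are positive. This inequality is strict for $n\geq4$, since then $a_2>a_1$. Proposition \ref{steps} now gives
\[
\sum_{k=1}^md_k^2\leq\frac{a_1}{n-1}\sum_{k=1}^m(n+1-2k)\,d_k\leq\frac{a_1A}{n-1}\leq\frac{A^2}{(n-1)^2},
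\]
with the last inequality strict for $n\geq4$. The lower bound follows from \eqref{K}.
\end{proof}

\end{document}
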